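# Barcodes from unimprovable sections: a short proof of the Hang–Mio decomposition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hang and Mio proved that virtually tame correspondence modules and tame persistence sheaves on the real line are direct sums of interval objects. We give a short, self-contained proof. For each bar we choose a basis of its sections modulo those that can be prolonged or have an extra zero. One induction shows that the chosen sections span, and one splice shows that they are independent. The argument works over every totally ordered set, and the theorem for sheaves follows from the theorem for modules. We also include a short proof of the accompanying isometry theorem.

## 1. Statements and previous work

### 1.1 The theorems

Fix a field $k$ and a totally ordered set $T$. An *interval* is a nonempty convex subset of $T$.

A *correspondence module*, or *c-module*, consists of vector spaces $V_t$ ($t\in T$) and subspaces $R_{st}\subseteq V_s\times V_t$ ($s\le t$) such that $R_{tt}$ is the diagonal and $R_{rt}=R_{st}\circ R_{rs}$. We write both $x\sim y$ and $y\sim x$ for $(x,y)\in R_{st}$, and we write $0_s$ for the zero of $V_s$. For $x\in V_r$, $z\in V_t$ and $s$ between $r$ and $t$, the composition rule reads
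$$x\sim z\iff x\sim y\sim z\ \text{ for some } y\in V_s. \tag{1}$$
Put
$$E_t^s=\{v\in V_t: v\sim w\text{ for some }w\in V_s\},\qquad K_t^s=\{v\in V_t: v\sim 0_s\}.$$
By (1), $E_t^s$ shrinks and $K_t^s$ grows as $s$ moves away from $t$ on either side. This gives four chains of subspaces of $V_t$. The module is *virtually tame* if, for every $t$, none of these chains contains an infinite strictly descending sequence. This holds, for example, if every $V_t$ is finite-dimensional.

A *bar* with *support* an interval $J$ is a pair $\beta=(D,Z)$. Here $Z$ is the union of none, one or both of the sets $\{t:t<J\}$ and $\{t:t>J\}$, and $D=J\cup Z$. Let $e$ be the indicator function of $J$ on $D$. The *interval module* $\mathbb I_\beta$ is $k$ on $J$ and $0$ elsewhere. Its relation $R_{st}$ is spanned by $(e(s),e(t))$ if $s,t\in D$, and is zero otherwise. The four choices of $Z$ give the four types of interval module in [HM].

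**Theorem A.** *Every virtually tame c-module over a totally ordered set is isomorphic to a direct sum of interval modules. In any direct sum of interval modules, the multiplicities are determined by the isomorphism class.*

Now let $T=\mathbb R$. A *persistence sheaf* is a presheaf $F$ of vector spaces on intervals with two properties:

- A section that vanishes on each member of a cover by intervals is zero.
- Compatible sections glue over any cover by intervals whose intersection graph is connected.

We put $F(\emptyset)=0$. The sheaf is *tame* if, for every increasing sequence of intervals $I_n$, the following sequences stabilize: the images of $F(I_n)\to F(I)$ for $I\subseteq I_1$, and the kernels of $F(I)\to F(I_n)$ for $I\supseteq\bigcup I_n$.

The *interval sheaf* $k_\beta$ has $k_\beta(I)=k\cdot e|_I$ if $I\subseteq D$, and $k_\beta(I)=0$ otherwise.

**Theorem B.** *Every tame persistence sheaf is isomorphic to a direct sum of interval sheaves. In any direct sum of interval sheaves, the multiplicities are determined by the isomorphism class.*

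### 1.2 Previous work

Theorem A for $T=\mathbb R$ and Theorem B are the decomposition theorems of Hang and Mio [HM, Theorems 5.14 and 5.11]. Theirs is the only proof I know in this generality. It adapts Crawley-Boevey's method for persistence modules [CB] and consists of:

- three extension and stabilization propositions;
- the theory of disjoint and strongly covering families of pairs of subspaces, imported from [CB] and refined;
- two covering lemmas and a restriction proposition, each with four cases;
- a three-stage decomposition, used once for sheaves and once for modules.

Short or elementary proofs are known in special cases. Botnan and Crawley-Boevey [BCB] and Gan and Upegui Keagy [GU] treat pointwise finite-dimensional persistence modules and zigzags. Chu, Kaji and Kang [CKK] treat finite zigzags. All of these proofs use finite dimensionality. So do the block decomposition theorems [CO, BCB], whereas even a pointwise finite-dimensional c-module can have infinite-dimensional spaces of sections [HM, Example 4.5].

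### 1.3 What is new

We attach a bar to each nonzero *vector*. Virtual tameness then permits induction on that bar, which proves spanning. Independence follows from a single splice and needs no tameness.

This removes the covering theory, the inverse-limit arguments, the staged decomposition and the separate treatment of the four types. Beyond linear algebra, the only outside result used for Theorems A and B is Zorn's lemma. Theorem A also extends from $\mathbb R$ to arbitrary $T$, and Theorem B becomes a consequence of it.

Some ingredients have precedents:

- Choosing complements in spaces of sections follows [CB, HM].
- The coset argument in Lemma 2 is adapted from [HM, Proposition 4.9]. We add an invariant that lets the same argument reach the ends of the domain.
- For finite zigzags, [CKK] also order the left and right halves of intervals, and cut and reglue sections at a linear dependence.

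Section 4 proves the other central result of [HM], the isometry theorem. There the key idea remains Bjerkevik's [Bj], as it is in [HM], and I claim only a shorter execution.

## 2. Proof of Theorem A

Let $V$ be virtually tame. A *section* on $A\subseteq T$ is a family of pairwise related vectors $f(s)\in V_s$, $s\in A$. By (1), a section on an interval ending at $t$ and a section on an interval starting at $t$ *splice* to a section whenever they agree at $t$.

For a bar $\beta=(D,Z)$, let $S_\beta$ be the space of sections on $D$ that vanish on $Z$. We compare pairs of sets by componentwise inclusion.

### The bar of a vector

For $v\in V_t$ put
$$D(v)=\{s:v\in E_t^s\},\qquad Z(v)=\{s:v\in K_t^s\},\qquad \beta(v)=(D(v),Z(v)).$$
The set $D(v)$ is an interval containing $t$ and $Z(v)$. If $s\in Z(v)$, then so is every point beyond $s$, as seen from $t$. Hence, for $v\neq0$, the pair $\beta(v)$ is a bar whose support contains $t$.

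**Lemma 1.** *There is no infinite sequence in $V_t$ with $\beta(v_1)\subsetneq\beta(v_2)\subsetneq\cdots$.*

*Proof.* Given such a sequence, for each $n$ some space $W_n$ of the form $E_t^s$ or $K_t^s$ contains $v_{n+1},v_{n+2},\dots$ but not $v_n$. Infinitely many $W_n$ lie in the same one of the four chains. These descend strictly, because $v_m\in W_n\setminus W_m$ for $n<m$. This contradicts virtual tameness. ∎

**Lemma 2.** *Every nonzero $v\in V_t$ equals $f(t)$ for some $f\in S_{\beta(v)}$.*

*Proof.* Put $D=D(v)$. Consider the sections on subsets of $D$ all of whose values $x$ satisfy $D(x)\supseteq D$. One of them consists of $v$ and the vectors $0_s$, $s\in Z(v)$. By Zorn's lemma it extends to a maximal one, $f$, with domain $A$. Suppose there is a point $r\in D\setminus A$. By symmetry, assume $r>t$.

For $s\in A$, the set $C_s=\{y\in V_r:y\sim f(s)\}$ is nonempty, so it is a coset of $K_r^s$. By (1), these cosets shrink as $s$ approaches $r$ from either side. A strict inclusion of cosets gives a strict inclusion of the corresponding subspaces. So we can choose $s\in A$ with $C_s$ smallest among the points of $A$ below $r$. Next choose $u\ge r$ and $z\in V_u$ as follows.

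(a) If $A$ has points above $r$, take such a point $u$ with $C_u$ smallest, and put $z=f(u)$.

(b) Otherwise take $u\in D$, $u\ge r$, with $E_r^u$ smallest, and take any $z\in V_u$ related to $f(s)$.

In both cases $f(s)\sim z$, so $f(s)\sim y\sim z$ for some $y\in V_r$. By the choice of cosets, $y$ is related to every value of $f$.

The interval $D(y)$ contains $[s,u]$. It contains the points of $D$ below $s$, by composing through $f(s)$. It contains those above $u$, by composing through $f(u)$ in case (a) and by minimality of $E_r^u$ in case (b). Thus $D(y)\supseteq D$, and setting $f(r)=y$ contradicts maximality. ∎

### The basis

Call $f\in S_\beta$ *improvable* if it extends to a section on a strictly larger interval, or if it vanishes at some point of the support of $\beta$. Let $N_\beta\subseteq S_\beta$ be the span of the improvable sections.

**For each bar $\beta$, choose $B_\beta\subseteq S_\beta$ representing a basis of $S_\beta/N_\beta$.**

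Let $B$ be the disjoint union of the sets $B_\beta$. For $b\in B$, write $\beta_b=(D_b,Z_b)$ for its bar and $J_b$ for the support of that bar.

**Lemma 3 (spanning).** *Every $v\in V_t$ is a linear combination of vectors $b(t)$ with $b\in B$, $t\in J_b$ and $\beta_b\supseteq\beta(v)$.*

*Proof.* Otherwise Lemma 1 gives a counterexample $v\ne0$ with $\beta=\beta(v)$ maximal. By Lemma 2, $v=f(t)$ with $f\in S_\beta$. Write $f$ as a linear combination of elements of $B_\beta$ and improvable sections $g$. Each such $g$ has $\beta(g(t))\supsetneq\beta$, so the lemma holds for $g(t)$. Hence it holds for $v$. ∎

**Lemma 4 (independence).** *For each $t$, the vectors $b(t)$ with $t\in J_b$ are linearly independent.*

*Proof.* Suppose there is a nontrivial relation. Group its terms by bar, and let $\beta=(D,Z)$, with support $J$, be minimal among the bars that occur. We obtain
$$f(t)=f_1(t)+\dots+f_n(t),\qquad f\in S_\beta\setminus N_\beta,\quad f_i\in S_{\beta_i},\quad \beta_i\not\subseteq\beta,$$
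where $n\ge0$ and all the supports contain $t$.

The *left half* of such a bar is its componentwise intersection with $T_{\le t}$. It is either $(I,\emptyset)$ with $I$ an interval ending at $t$, or $(T_{\le t},H)$ with $H$ an initial segment. So left halves are totally ordered by inclusion, and likewise right halves. Therefore each $\beta_i$ has a strictly larger left half than $\beta$ or, failing that, a strictly larger right half.

Let $g$ be the sum of the $f_i$ of the first sort, on their common domain in $T_{\le t}$. Let $h$ be the sum of the others, on their common domain in $T_{\ge t}$. An empty sum means the zero section on the whole half-line.

The section $g$ is defined on $D\cap T_{\le t}$ and vanishes on $Z\cap T_{\le t}$. Moreover, it has a strictly larger domain or it vanishes at a point of $J$. To see this, look at the smallest left half occurring in the sum, or at the point $t$ if the sum is empty. The same holds for $h$ on the right.

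Since $f(t)=g(t)+h(t)$, we can splice:
$$f'=\begin{cases}g&\text{left of }t,\\ f-h&\text{right of }t,\end{cases}\qquad\qquad f''=\begin{cases}f-g&\text{left of }t,\\ h&\text{right of }t.\end{cases}$$
The restrictions of $f'$ and $f''$ to $D$ are improvable elements of $S_\beta$, and their sum is $f$. This contradicts $f\notin N_\beta$. ∎

### Conclusion

By Lemmas 3 and 4, the vectors $b(t)$ with $t\in J_b$ form a basis of $V_t$. To obtain $V\cong\bigoplus_{b\in B}\mathbb I_{\beta_b}$, it remains to show that $R_{st}$ is spanned by the pairs $(b(s),b(t))$ with $s,t\in D_b$. These pairs lie in $R_{st}$ because each $b$ is a section.

Let $(x,y)\in R_{st}$. Since $t\in D(x)$, Lemma 3 expresses $x$ through vectors $b(s)$ with $t\in D_b$. Subtracting the corresponding pairs, we may assume $x=0$. Then $s\in Z(y)$, so Lemma 3 expresses $y$ through vectors $b(t)$ with $s\in Z_b$. Their pairs are $(0,b(t))$, as required.

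For uniqueness, let $V=\bigoplus_i\mathbb I_{\beta_i}$ be any direct sum. A nonzero vector $v=\sum c_ie_i(t)$, written in the standard basis of $V_t$, has $\beta(v)=\bigcap_{c_i\ne0}\beta_i$. Hence, for any $t$ in the support of a bar $\beta$, the multiplicity of $\beta$ is the dimension of
$$\{v\in V_t:\beta(v)\supseteq\beta\}\big/\operatorname{span}\{v\in V_t:\beta(v)\supsetneq\beta\}.$$
This proves Theorem A. ∎

## 3. Proof of Theorem B

Let $F$ be tame and put $V_t=F(\{t\})$. Covering an interval $I$ by its points, we regard $F(I)$ as a subspace of $\prod_{t\in I}V_t$.

**Lemma 5.** *Every interval $I$ has a finite subset $A$ such that elements of $F(I)$ are determined by their values on $A$.*

*Proof.* For convex $J\subseteq I$, let $F_J$ consist of the elements of $F(I)$ that vanish outside $J$. Call $J$ *bad* if no finite subset of $I$ determines the elements of $F_J$.

If $J$ is bad, choose $t\in J$ where some element of $F_J$ is nonzero. Let $J'$ and $J''$ be the parts of $J$ strictly below and strictly above $t$. Both $F_{J'}$ and $F_{J''}$ are proper subspaces of $F_J$. By gluing with zero, every $f\in F_J$ with $f(t)=0$ is the sum of an element of $F_{J'}$ and an element of $F_{J''}$, each vanishing wherever $f$ does. So $J'$ or $J''$ is bad.

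If $I$ were bad, we would thus get decreasing intervals $J_n$ with $F_{J_n}$ strictly decreasing. But $F_{J_n}$ is the intersection of the kernels of restriction to the parts of $I$ below and above $J_n$. Both kernels stabilize by tameness. ∎

Define $R_{st}=\{(f(s),f(t)):f\in F([s,t])\}$. Restriction and gluing give (1), so this is a c-module $V$.

For $s>t$, the space $E_t^s$ is the image of $F([s',s])\to V_t$ with $s'=t$. By gluing with zero, $K_t^s$ is the image in $V_t$ of the kernel of $F([t,\infty))\to F([s,\infty))$. The case $s<t$ is symmetric. Hence $V$ is virtually tame, and Theorem A gives $V\cong\bigoplus_i\mathbb I_{\beta_i}$.

Let $\Gamma V(I)$ be the space of sections of $V$ on $I$. We claim that $F(I)=\Gamma V(I)$. The inclusion $\subseteq$ is clear. For the converse, let $f\in\Gamma V(I)$. By gluing over compact subintervals, we may assume that $I$ is compact. Take $A$ as in Lemma 5, enlarged to contain the endpoints of $I$. For each $r\in I$, gluing finitely many pieces gives $g_r\in F(I)$ that agrees with $f$ on $A\cup\{r\}$. All the $g_r$ agree on $A$, so they are equal. Hence they equal $f$.

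Finally, each component of a section of $\bigoplus_i\mathbb I_{\beta_i}$ on an interval $I$ is again a section. Only finitely many components are nonzero on the finite set given by Lemma 5, and the others therefore vanish. Thus
$$F=\Gamma V\cong\bigoplus_i\Gamma\mathbb I_{\beta_i}=\bigoplus_i k_{\beta_i}.$$
The last equality holds because a nonzero section of $\mathbb I_\beta$ has domain inside $D$ and is a multiple of $e$.

The passage from $F$ to $V$ takes any sum $\bigoplus k_{\beta_i}$ to $\bigoplus\mathbb I_{\beta_i}$, so uniqueness follows from Theorem A. ∎

## 4. The isometry theorem

Let $F=\bigoplus_{i\in X}k_{\beta_i}$ and $G=\bigoplus_{j\in Y}k_{\beta_j}$, with no tameness assumption. For $A\subseteq\mathbb R$ put $A^{-\epsilon}=\{t:[t-\epsilon,t+\epsilon]\subseteq A\}$.

An *$\epsilon$-interleaving* consists of maps $\Phi:F(I)\to G(I^{-\epsilon})$ and $\Psi:G(I)\to F(I^{-\epsilon})$, natural in $I$, whose two composites are the restrictions from $I$ to $I^{-2\epsilon}$.

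Call an end of a bar *infinite* if the support is unbounded there. Call a finite end *soft* if $Z$ contains the half-line beyond it, and *hard* otherwise. A bar with $m$ hard ends is *long* (for the given $\epsilon$) if $m=0$ or its support has length greater than $2m\epsilon$.

An *$\epsilon$-matching* is a partial bijection between $X$ and $Y$ that covers all long bars. Matched bars must have corresponding ends of the same kind, with finite endpoints within $\epsilon$ of each other.

Let $d_I$ and $d_b$ be the infima of the $\epsilon>0$ for which an interleaving, respectively a matching, exists. These are the distances of [HM]. The diagrams in [HM] omit one-point bars with a hard end. This does not affect $d_b$, since neither such a bar nor a partner of it is long.

**Theorem C** [HM, §6]. $d_I(F,G)=d_b(F,G)$.

We use M. Hall's theorem [Ha]: a family of finite sets has distinct representatives if, for every finite $n$, any $n$ of the sets together contain at least $n$ elements.

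*Proof.* Take an $\epsilon$-matching and $\epsilon'>\epsilon$. For matched $i,j$ we have $D_i^{-\epsilon'}\subseteq D_j$ and $Z_i^{-\epsilon'}\subseteq Z_j$. So $e_i|_I\mapsto e_j|_{I^{-\epsilon'}}$ is well defined for $I\subseteq D_i$, and likewise in the other direction. An unmatched $e_i$ vanishes on $D_i^{-2\epsilon'}$, and we send it to zero. This gives an $\epsilon'$-interleaving, so $d_I\le d_b$.

Conversely, take an $\epsilon$-interleaving and $\eta>0$. We construct an $(\epsilon+\eta)$-matching.

**Matrices.** Expand $\Phi(e_i)=\sum_j\phi_{ji}\,e_j|_{D_i^{-\epsilon}}$ in the standard basis of $G(D_i^{-\epsilon})$, and set the remaining $\phi_{ji}$ to zero. Define $\psi$ in the same way. Each column of either matrix has finitely many nonzero entries. Naturality, applied to the half-lines of $Z_i$, gives
$$\phi_{ji}\neq0\ \Longrightarrow\ \emptyset\ne D_i^{-\epsilon}\subseteq D_j\ \text{ and }\ Z_i^{-\epsilon}\subseteq Z_j, \tag{2}$$
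and similarly for $\psi$. Expanding $\Psi\Phi(e_i)$ gives
$$(\psi\phi)_{i'i}=\delta_{i'i}\quad\text{whenever }J_{i'}\text{ meets }D_i^{-2\epsilon}. \tag{3}$$

The kinds of the two ends divide bars into nine classes. Order the kinds by soft $<$ infinite $<$ hard. By (2), a nonzero entry never raises the kind of an end. So if $\psi_{i'j}\phi_{ji}\neq0$ and $i,i'$ are in the same class, then $j$ is in that class too. We may therefore restrict both matrices to a single class, keeping (2) and (3).

**Hall's inequality** (after [Bj]). To a bar with endpoints $p\le q$, assign a point $P\in\mathbb R^2$. Its first coordinate is $p$, $0$ or $-p$, and its second is $-q$, $0$ or $q$, according as the respective end is hard, infinite or soft. Let $w$ be the sum of the two coordinates. Call $i\in X$ and $j\in Y$ *close* if $\|P_i-P_j\|_\infty\le\epsilon$.

By (2), $\phi_{ji}\ne0$ implies $P_j\le P_i+(\epsilon,\epsilon)$, and similarly for $\psi$. Hence, if $i$ and $j$ are not close,
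$$\phi_{ji}\ne0\Rightarrow w_j<w_i,\qquad \psi_{ij}\ne0\Rightarrow w_i<w_j. \tag{4}$$

We claim that $(\psi\phi)_{i'i}=\delta_{i'i}$ for long $i,i'$ with $w_{i'}\ge w_i$. For $i'=i$ this follows from (3). By (2) and (3), a nonzero off-diagonal entry forces $\emptyset\neq D_i^{-2\epsilon}\subseteq Z_{i'}$. The class then has one soft end and one hard end, and by symmetry we take the hard end on the left. Then
$$p_{i'}+2\epsilon<q_{i'}\le p_i+2\epsilon<q_i,$$
so $w_{i'}<w_i$. This proves the claim.

Let $A\subseteq X$ be a finite set of long bars, sorted by $w$. Let $N(A)$ be the set of $j$ close to some member of $A$. By the claim and (4), the matrix
$$\Big(\sum_{j\in N(A)}\psi_{i'j}\phi_{ji}\Big)_{i',i\in A}$$
is unitriangular. Its rank is at most $|N(A)|$, so $|A|\le|N(A)|$.

**An injection.** For each long $i\in X$, choose $j(i)$ with $\psi_{i,j(i)}\phi_{j(i),i}\ne0$. It is close to $i$ by (4). The map $i\mapsto j(i)$ is finite-to-one, because the columns of $\psi$ are finite.

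A grid of half-open squares of side $\eta$ partitions $Y$, through the points $P_j$, into countably many *cells*. Consider first the long bars that are close to no member of an infinite cell. Each is close to only finitely many bars, so Hall's theorem gives them distinct close partners. These partners all lie in finite cells.

Assign every other long bar $i$ to an infinite cell containing a bar close to $i$, using the cell of $j(i)$ if that cell is infinite. Only countably many $i$ have $j(i)$ in a finite cell. An infinite cell $Q$ is therefore assigned at most $|Q|$ bars, and they can be given distinct partners in $Q$.

Write $X_0$ and $Y_0$ for the sets of long bars. We have built an injection $\sigma:X_0\to Y$ that moves points by at most $\epsilon+\eta$. By symmetry there is such an injection $\tau:Y_0\to X$.

**A matching.** We finish with the Cantor–Bernstein construction. Let $Y_1$ be the smallest subset of $Y_0$ that contains $Y_0\setminus\sigma(X_0)$ and is closed under $\sigma\tau$ whenever the result is defined and lies in $Y_0$. Match by $\tau$ on $Y_1$ and by $\sigma$ on $X_0\setminus\tau(Y_1)$.

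The set $\sigma(X_0\setminus\tau(Y_1))$ avoids $Y_1$, because $\sigma$ is injective. It contains $Y_0\setminus Y_1$, by the definition of $Y_1$. So we have a partial bijection covering $X_0$ and $Y_0$, and it is an $(\epsilon+\eta)$-matching. Hence $d_b\le d_I$. ∎

## References

- [Bj] H. B. Bjerkevik, *Stability of higher-dimensional interval decomposable persistence modules*, arXiv:1609.02086.
- [BCB] M. B. Botnan and W. Crawley-Boevey, *Decomposition of persistence modules*, Proc. Amer. Math. Soc. 148 (2020), 4581–4596.
- [CKK] J. Chu, S. Kaji and M. Kang, *A minimising principle for interval covers of zigzag persistence modules*, arXiv:2610.36843.
- [CO] J. Cochoy and S. Oudot, *Decomposition of exact pfd persistence bimodules*, arXiv:1605.09726.
- [CB] W. Crawley-Boevey, *Decomposition of pointwise finite-dimensional persistence modules*, J. Algebra Appl. 14 (2015), 1550066.
- [GU] W. L. Gan and N. Upegui Keagy, *On interval decomposition of persistence modules*, arXiv:2507.01303.
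- [Ha] M. Hall, Jr., *Distinct representatives of subsets*, Bull. Amer. Math. Soc. 54 (1948), 922–926.
- [HM] H. Hang and W. Mio, *Correspondence modules and persistence sheaves: a unifying perspective on one-parameter persistent homology*, arXiv:2006.08557.
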